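\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\init}{in}

\title[Pell equations along power sums]{Fundamental solutions of Pell equations along power sums}
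\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $D(n)$ be an integer-valued power sum with a dominant root which tends to $+\infty$. We prove that the fundamental solution of $x^2-D(n)y^2=1$ exceeds every fixed power of $D(n)$ for all large $n$ outside finitely many arithmetic progressions, and that on these progressions the equation is solved identically by power sums. We prove a similar result for the order of a split prime in the class group of an imaginary quadratic order. As a consequence, the fundamental solution grows faster than any exponential in $n$ when $D(n)$ is $2^{2n+1}+1$, $3^n+2^n$ or the $n$-th Fibonacci number.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $d$ be a positive integer which is not a square, and let $\varepsilon(d)=x+y\sqrt d$ be the least solution in positive integers of the Pell equation
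\[x^2-dy^2=1.\]
We put $\varepsilon(d)=\infty$ for all other integers $d$. The trivial bound $\varepsilon(d)>2\sqrt d$ is essentially attained in parametric families such as $d=t^2-1$. One expects $\log\varepsilon(d)$ to be of size $d^{1/2+o(1)}$ for most $d$, see \cite{Hooley}. For a given sequence of values of $d$, however, it is hard even to show that $\varepsilon(d)$ is not bounded by a power of $d$. The classical examples, such as those of Yamamoto \cite{Yamamoto}, are constructed so that $\Z[\sqrt d]$ has many explicit principal ideals of small norm.

Schinzel \cite{Schinzel1,Schinzel2} studied the continued fraction of $\sqrt d$ when $d$ runs through the values of a polynomial. Corvaja and Zannier \cite[Final remark (b)]{CZ05} proposed to look for analogous results for \emph{power sums}, that is, for functions on $\N=\{0,1,\dots\}$ of the form
\begin{equation}\label{eq:D}
D(n)=a_1\alpha_1^n+\dots+a_s\alpha_s^n,
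\end{equation}
where the coefficients $a_i$ and the \emph{roots} $\alpha_i$ are nonzero algebraic numbers and the roots are distinct. The root $\alpha_1$ is \emph{dominant} if $|\alpha_1|>|\alpha_i|$ for all $i\geq2$.

For integral roots, Bugeaud and Luca \cite{BL} gave a condition under which the period of $\sqrt{D(n)}$ tends to infinity, their main example being $2^{2n+1}+1$. Scremin \cite{Scremin} described the power sums for which the period is bounded infinitely often. These results leave open the size of $\varepsilon(D(n))$. When they apply, the inequalities behind them give $\varepsilon(D(n))\geq D(n)^{1/2+c}$ for some $c>0$, and they say nothing about larger solutions. To our knowledge, it was not known whether $\varepsilon(2^{2n+1}+1)$ can be bounded by a fixed power of $2^{n}$ for infinitely many $n$. Our first theorem decides this question for every power sum with a dominant root.

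\begin{theorem}\label{th:real}
Let $D:\N\to\Z$ be a power sum with a dominant root such that $D(n)\to+\infty$. There is a finite, possibly empty, union $\cP\subseteq\N$ of infinite arithmetic progressions with the following properties.
\begin{enumerate}
\item For each of these progressions $r+q\N$ there are power sums $X,Y:\N\to\Z$, with $Y$ nowhere zero, such that
\[X(m)^2-D(r+qm)Y(m)^2=1\qquad\text{for all }m\in\N.\]
For large $n\in\cP$ we have $\log\varepsilon(D(n))\asymp n$.
\item As $n\to\infty$ outside $\cP$, we have
\[\frac{\log\varepsilon(D(n))}{n}\longrightarrow\infty.\]
\end{enumerate}
\end{theorem}

If the continued fraction of $\sqrt d$ has period $l$, then $\varepsilon(d)\leq(2\sqrt d+1)^{2l}$. Hence part (2) also shows that the period tends to infinity along the non-square values outside $\cP$.

\subsection{Class groups of imaginary quadratic orders}
Let $d<0$ and let $p$ be an odd prime modulo which $d$ is a nonzero square. Then $p\Z[\sqrt d]=\fp\overline{\fp}$ with $\fp$ and $\overline\fp$ distinct invertible prime ideals. Let $k_p(d)$ be the order of $\fp$ in $\Pic(\Z[\sqrt d])$. Taking the norm of a generator of a power of $\fp$ gives
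\[k_p(d)\geq\frac{\log|d|}{\log p},\]
which is the standard lower bound for exponents of class groups, see \cite{BK}. It is sharp for $d=1-p^n$. Our second theorem says that along a power sum it can be sharp up to a constant only because of an identity.

\begin{theorem}\label{th:imag}
Let $p$ be an odd prime and let $D:\N\to\Z$ be a power sum such that $D(n)\to-\infty$. Suppose that $D$ has a dominant root for the $p$-adic absolute value and that $D(n)$ is a nonzero square modulo $p$ for all large $n$. There is a finite, possibly empty, union $\cP\subseteq\N$ of infinite arithmetic progressions with the following properties.
\begin{enumerate}
\item For each of these progressions $r+q\N$ there are power sums $X,Y:\N\to\Z[1/p]$, with $Y$ nowhere zero, such that $X(m)^2-D(r+qm)Y(m)^2=1$ for all $m$. For large $n\in\cP$ we have $k_p(D(n))\asymp n$.
\item As $n\to\infty$ outside $\cP$, we have $k_p(D(n))/n\to\infty$.
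\end{enumerate}
\end{theorem}

Both theorems concern the order $\Z[\sqrt{D(n)}]$. The growth statements pass to the maximal order along any sequence of $n$ on which the index is bounded. The proofs use the Subspace Theorem and give no rate of divergence. We also do not remove the assumption of a dominant root. Since $\varepsilon(d)$ is small whenever $d+1$ is a square, doing so would require control of the perfect squares in an arbitrary power sum.

\subsection{Explicit families}
It is often easy to check that $\cP$ is empty. Put $w=\infty$ in the situation of Theorem~\ref{th:real} and $w=p$ in that of Theorem~\ref{th:imag}.

\begin{theorem}\label{th:criteria}
Let $D$ be as in Theorem~\ref{th:real} or Theorem~\ref{th:imag}, written as in \eqref{eq:D} with $\alpha_1$ dominant at $w$. Let $K=\Q(\alpha_1,\dots,\alpha_s)$. Then $\cP$ is empty in each of the following cases.
\begin{enumerate}
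\item Neither $a_1$ nor $a_1\alpha_1$ is a square in $K$.
\item $s\geq3$, and $\alpha_2/\alpha_1,\dots,\alpha_s/\alpha_1$ are multiplicatively independent.
\item $s=2$, and each of $\alpha_1/\alpha_2$ and $\alpha_2/\alpha_1$ has absolute value greater than $1$ at some place of $K$ not above $w$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{c:examples}
Let $D(n)$ be one of
\[2^{2n+1}+1,\qquad 3^n+2^n,\qquad 3^n+2^n+1,\qquad F_n,\]
where $F_n$ is the $n$-th Fibonacci number. For every $A>0$ we have $\varepsilon(D(n))>D(n)^A$ for all sufficiently large $n$. Moreover, $k_3(1-6^n)/n\to\infty$.
\end{corollary}

\subsection{Strategy of the proof}
A solution of the Pell equation, or a generator of a power of $\fp$, gives a rational approximation $x/y$ to $\sqrt{D(n)}$ at the place $w$. It improves on the exponent $2$ by a factor $|D(n)|^{-1/2}$. We have to understand such approximations when $|x|,|y|\leq e^{Cn}$ with $C$ arbitrary. Vojta's version of Roth's theorem with moving targets \cite{Vojta} does not apply, because the height of the target is comparable to that of $x/y$.

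Following Corvaja and Zannier \cite{CZ98,CZ05}, we expand $\sqrt{D(n)}$ around the dominant root and apply the Subspace Theorem to a truncation of the expansion. Done directly, this loses a factor $|y|$ for each term of the truncation. It leads to the inequalities of Thue type in \cite{CZ05,Scremin}, see also \cite{FH}. Their exponent depends on the power sum, a difficulty pointed out in \cite[Remark (v)]{CZ05}.

To avoid the loss, we multiply the approximation by $\gamma^n$ for all $\gamma$ in a large box of the group generated by the roots. By the product formula, the local contributions of these multipliers cancel. Each of them produces a small linear form, and only the boundary of the box costs additional factors $|y|$. The device of multiplying by many monomials comes from \cite{CZ02,BCZ}, and a similar one is used for moving targets of small height in \cite{RuVojta}. We find that $x/y$ is the value of a fixed quotient of power sums, and the quotient theorem of \cite{CZ02} turns this into an identical solution of the Pell equation. Finally, we show that the identical solutions form a cyclic group up to sign. The set $\cP$ is cut out by the integrality of the trace of a generator, in analogy with the polynomial case \cite{Schinzel2}.

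\subsection{Organization of the paper}
Section~\ref{s:power} collects the facts on power sums that we use. In Section~\ref{s:param} we determine the group of identical solutions and construct $\cP$. In Section~\ref{s:main} we state the approximation result and deduce Theorems~\ref{th:real} and~\ref{th:imag} from it. Its proof is given in Section~\ref{s:approx}. Theorem~\ref{th:criteria} and Corollary~\ref{c:examples} are proved in Section~\ref{s:appl}.

\section{Power sums: zeros, growth and integrality}\label{s:power}

This section fixes the notation, recalls three known theorems and derives two lemmas from them.

\subsection{The ring of power sums}\label{ss:ring}
Let $K\subset\Qbar$ be a finite Galois extension of $\Q$. Let $\Gamma\subset K^\times$ be a finitely generated torsion-free subgroup which is stable under $\Gal(K/\Q)$. The power sums with coefficients in $K$ and roots in $\Gamma$, together with $0$, form a ring $R$. Since the functions $n\mapsto\gamma^n$ are linearly independent, $R$ is the group ring $K[\Gamma]$. It is therefore a ring of Laurent polynomials. In particular it is factorial, and its units are the power sums with a single root.

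An element $\sigma\in\Gal(\Qbar/\Q)$ acts on a power sum $F$ through its coefficients and its roots, and $(\sigma F)(n)=\sigma(F(n))$. This action preserves $R$. If $F$ is rational-valued, then it is fixed, so its set of roots is Galois stable.

For a place $v$ of $K$, we denote by $|\cdot|_v$ an absolute value on $\Qbar$ which induces $v$ on $K$ and restricts to one of the usual absolute values on $\Q$. We put $d_v=[K_v:\Q_v]/[K:\Q]$, so that $\prod_v|z|_v^{d_v}=1$ for $z\in K^\times$. For $F\in R$, define
\[\|F\|_v=\max\{|\gamma|_v:\ \gamma\text{ a root of }F\},\qquad\|0\|_v=0.\]
As $K[\Gamma]$ is a domain, $\|\cdot\|_v$ is a non-archimedean absolute value on $R$, trivial on $K$. If $F$ is rational-valued, then $\|F\|_v$ depends only on the place of $\Q$ below $v$.

\subsection{Three Diophantine theorems}
The first is the theorem of Skolem, Mahler and Lech \cite{Lech}, which takes the following form because $\Gamma$ is torsion-free.

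\begin{theorem}\label{th:SML}
A nonzero element of $R$ vanishes at only finitely many $n\in\N$.
\end{theorem}

The second is the Subspace Theorem of Schmidt and Schlickewei, see \cite[Chapter 7]{BG}. We write $H$ for the absolute multiplicative projective height.

\begin{theorem}\label{th:subspace}
Let $S$ be a finite set of places of $K$ containing the archimedean ones, let $N\geq2$ and let $\kappa>0$. For $v\in S$, let $L_{v,1},\dots,L_{v,N}$ be linearly independent linear forms in $N$ variables with algebraic coefficients. Then the nonzero vectors $z\in K^N$ with $S$-integral coordinates such that
\[\Pi(z):=\prod_{v\in S}\prod_{i=1}^N|L_{v,i}(z)|_v^{d_v}<H(z)^{-\kappa}\]
lie in finitely many proper subspaces of $K^N$.
\end{theorem}

We will apply it to nonzero $S$-integral vectors $z_n$, indexed by an infinite subset of $\N$, such that
\begin{equation}\label{eq:use}
\log H(z_n)\ll n\qquad\text{and}\qquad\Pi(z_n)\ll e^{-cn}\ \text{ for some }c>0.
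\end{equation}
Taking $\kappa$ small, we get a nonzero linear form over $K$ which vanishes at $z_n$ for infinitely many $n$.

The third is the quotient theorem of Corvaja and Zannier \cite{CZ02}.

\begin{theorem}\label{th:quotient}
Let $F,G\in R$. Suppose that for infinitely many $n$ we have $G(n)\neq0$ and $F(n)/G(n)$ lies in a fixed finitely generated subring of $\C$. Then $G$ divides $F$ in $R$.
\end{theorem}

The theorem in \cite{CZ02} concerns arbitrary linear recurrences whose roots generate a torsion-free group. It provides a nonzero polynomial $f$ such that $f(n)F(n)/G(n)$ and $G(n)/f(n)$ are linear recurrences. In our case $G$ has constant coefficients, so $f$ is constant. Thus $G$ divides $F$ in the ring $\C[n][\C^\times]$ of all linear recurrences. This ring has an $R$-linear projection onto $R$, so $G$ divides $F$ in $R$.

\subsection{Growth and integrality}
The next lemma is a weak form of a theorem of Evertse \cite{Evertse}.

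\begin{lemma}\label{l:growth}
Let $F\in R$ and let $v$ be a place of $K$ with $\|F\|_v>1$. There is $\delta>0$ such that $|F(n)|_v\geq e^{\delta n}$ for all large $n$.
\end{lemma}
\begin{proof}
Write $F(n)=\sum_{j=1}^Nb_j\gamma_j^n$ with $|\gamma_1|_v=\|F\|_v=e^{2\delta}$. The case $N=1$ is clear. Let $N\geq2$ and suppose that $|F(n)|_v<e^{\delta n}$ for infinitely many $n$. Choose $S$ containing $v$ such that the $\gamma_j$ are $S$-units. Take the coordinate forms $Z_j$ at every place of $S$, except that $L_{v,1}=\sum_jb_jZ_j$. For $z_n=(\gamma_j^n)_j$ and these $n$, the product formula gives
\[\Pi(z_n)=\bigl(|F(n)|_v/|\gamma_1^n|_v\bigr)^{d_v}\leq e^{-\delta d_vn}.\]
So \eqref{eq:use} holds, and a nontrivial linear combination of the $\gamma_j^n$ vanishes infinitely often. This contradicts Theorem~\ref{th:SML}.
\end{proof}

Let $\cO$ be either $\Z$ or $\Z[1/p]$. Let $\cA\subset R$ be the subring of rational-valued power sums all of whose roots are integral over $\cO$.

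\begin{lemma}\label{l:integral}
Let $F\in R$.
\begin{enumerate}
\item If $F(n)\in\cO$ for infinitely many $n$, then $F\in\cA$.
\item If $F\in\cA$, then there is an integer $M\geq1$ with $MF(n)\in\cO$ for all $n$, and the set $\{n:F(n)\in\cO\}$ is eventually periodic.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), the power sum $\sigma F-F$ has infinitely many zeros for every $\sigma$. Hence it is zero, and $F$ is rational-valued. Let $v$ be a finite place, not above $p$ if $\cO=\Z[1/p]$. Then $|F(n)|_v\leq1$ infinitely often, so $\|F\|_v\leq1$ by Lemma~\ref{l:growth}.

For (2), the monic polynomial whose zeros are the roots of $F$ has coefficients in $\cO$. So $F$ satisfies a monic linear recurrence over $\cO$, and a common denominator $M$ of its initial values is a common denominator of all its values. The sequence $MF(n)$ satisfies the same recurrence in the finite ring $\cO/M\cO$, where it is therefore eventually periodic.
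\end{proof}

\section{Identical solutions of the Pell equation}\label{s:param}

In this section we put the two main theorems in a common framework and construct the exceptional progressions.

\subsection{Admissible pairs}\label{ss:admissible}
We call $(D,w)$ \emph{admissible} if either $w=\infty$ and $D$ satisfies the assumptions of Theorem~\ref{th:real}, or $w=p$ and $D$ satisfies those of Theorem~\ref{th:imag}. We put $\cO=\Z$ in the first case and $\cO=\Z[1/p]$ in the second. We fix an embedding $\Qbar\subset\Qbar_w$ and write $|\cdot|_w$ for the resulting absolute value. The existence of a dominant root does not depend on this choice, since the set of roots is Galois stable.

For large $n$, let $\cS(n)$ be the set of pairs $(x,y)$ of nonzero coprime integers such that $x^2-D(n)y^2$ is a positive unit of $\cO$. Define
\[\rho(n)=\min_{(x,y)\in\cS(n)}\log\Bigl(|x|+|y|\sqrt{|D(n)|}\Bigr),\]
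with $\rho(n)=\infty$ if $\cS(n)$ is empty. If $w=\infty$, then $\rho(n)=\log\varepsilon(D(n))$.

\begin{lemma}\label{l:rho}
If $w=p$ and $n$ is large, then $p\nmid xy$ for all $(x,y)\in\cS(n)$, and
\[\rho(n)=\tfrac12k_p(D(n))\log p+O(1).\]
\end{lemma}
\begin{proof}
Put $d=D(n)\leq-2$. Suppose that $x^2-dy^2=p^k$ with $k\geq1$. Since $p\nmid d$, the prime $p$ divides both or neither of $x$ and $y$. This gives the first assertion, and it shows that $(x,y)\in\cS(n)$ if and only if $p$ does not divide $x+y\sqrt d$. The ideal $(x+y\sqrt d)$ is of the form $\fp^i\overline\fp^{\,k-i}$, so this happens exactly when it equals $\fp^k$ or $\overline\fp^{\,k}$. The least $k$ which occurs in $\cS(n)$ is therefore $k_p(d)$. It remains to note that $p^{k/2}\leq|x|+|y|\sqrt{|d|}\leq\sqrt2\,p^{k/2}$.
\end{proof}

Write $D$ as in \eqref{eq:D} with $\alpha_1$ dominant at $w$. The field $K=\Q(\alpha_1,\dots,\alpha_s)$ is Galois over $\Q$. It contains the $a_i$, as one sees by solving a Vandermonde system. Let $\nu$ be the number of roots of unity in $K$. The group
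\[\Gamma=\langle\alpha_1^\nu,\dots,\alpha_s^\nu\rangle\]
is torsion-free and Galois stable. For $0\leq r<2\nu$, the power sum
\begin{equation}\label{eq:Dr}
D_r(m)=D(r+2\nu m)=\sum_{i=1}^sa_i\alpha_i^r(\alpha_i^{2\nu})^m
\end{equation}
lies in $R=K[\Gamma]$. The pair $(D_r,w)$ is admissible, and its dominant root $\alpha_1^{2\nu}$ is a square in $\Gamma$.

It suffices to prove Theorems~\ref{th:real} and~\ref{th:imag} for each $D_r$. Until the end of Section~\ref{s:approx}, we therefore fix $K$, $\Gamma$ and $R$ as in Section~\ref{ss:ring} and assume that
\begin{equation}\label{eq:normalized}
(D,w)\text{ is admissible},\quad D\in R,\quad\text{the dominant root is }\beta^2\text{ with }\beta\in\Gamma.
\end{equation}
We have $D\in\cA$ by Lemma~\ref{l:integral}. Since $D$ is unbounded, it has a root of modulus greater than $1$. Lemma~\ref{l:growth} then gives $\delta>0$ such that
\begin{equation}\label{eq:Dgrowth}
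|D(n)|\geq e^{2\delta n}\qquad\text{for all large }n.
\end{equation}
In particular $\rho(n)\geq\delta n$ for large $n$.

\subsection{The group of identical solutions}
Let
\[\cU=\{(X,Y)\in\cA^2:\ X^2-DY^2=1\}.\]
This is a group for the law $(X,Y)(X',Y')=(XX'+DYY',XY'+X'Y)$. Its elements with $Y=0$ are $\pm1=(\pm1,0)$.

\begin{proposition}\label{p:cyclic}
The group $\cU/\{\pm1\}$ is trivial or infinite cyclic. If $(X,Y)\in\cU$ and $Y\neq0$, then $\|X\|_w>1$, and $\|X\|_v\leq1$ for all places $v$ not above $w$.
\end{proposition}
\begin{proof}
Extend $\|\cdot\|_w$ to an algebraic closure of the fraction field of $R$, and choose there a square root of $D$. The map
\[\ell:\cU\to\R,\qquad\ell(X,Y)=\log\|X+Y\sqrt D\|_w,\]
is a homomorphism. Let $(X,Y)\in\cU$ and write $\ell=\ell(X,Y)$. Since $2X$ is the sum of $X+Y\sqrt D$ and its inverse, we have $\|X\|_w\leq e^{|\ell|}$, with equality if $\ell\neq0$.

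Let $v$ be a place not above $w$. If $v$ is finite, then $\|X\|_v\leq1$ by the definition of $\cA$. If $v$ is archimedean, then $w=p$, and $X(n)^2+|D(n)|Y(n)^2=1$ for large $n$. So $X(n)$ is bounded, and $\|X\|_v\leq1$ by Lemma~\ref{l:growth}. It follows that every root of $X$ has absolute logarithmic height at most $|\ell|$.

If $0<|\ell|\leq1$, then $|\ell|=\log|\gamma|_w$ for some $\gamma\in K$ of height at most $1$. By Northcott's theorem there are finitely many such values. Hence the image of $\ell$ is discrete.

It remains to show that $\ell=0$ implies $Y=0$. In that case the roots of $X$ are roots of unity by Kronecker's theorem. As $\Gamma$ is torsion-free, $X$ is constant, and so is $DY^2$. Suppose that $Y\neq0$. Then $D$ and $Y$ are units of $R$, say $D(n)=a\alpha^n$ and $Y(n)=b\gamma^n$, with $\alpha\gamma^2=1$. Both power sums lie in $\cA$, so $\alpha,\gamma\in\cO$ and $\alpha\in\cO^\times$. If $w=p$, then $|\alpha|_p=1$, because $p\nmid D(n)$ for large $n$. In both cases $\alpha=\pm1$, which contradicts $|D(n)|\to\infty$.
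\end{proof}

\subsection{The exceptional progressions}
If $\cU=\{\pm1\}$, put $\cP_0=\emptyset$. Otherwise choose an element $\eta=(X_1,Y_1)$ which generates $\cU/\{\pm1\}$, and put
\[\cP_0=\{n\in\N:\ 2X_1(n)\in\cO\}.\]
This set is eventually periodic by Lemma~\ref{l:integral}.

\begin{proposition}\label{p:progressions}
Suppose that $\cU\neq\{\pm1\}$.
\begin{enumerate}
\item If $(X,Y)\in\cU$, $Y\neq0$ and $X(n)\in\cO$, then $n\in\cP_0$.
\item There is $(X,Y)\in\cU$ with $Y\neq0$ such that $X(n),Y(n)\in\cO$ for all $n\in\cP_0$.
\item We have $\rho(n)\ll n$ for large $n\in\cP_0$.
\end{enumerate}
\end{proposition}
\begin{proof}
For (1), write $(X,Y)=\pm\eta^j$ with $j\neq0$. The complex number $\xi=X_1(n)+Y_1(n)\sqrt{D(n)}$ satisfies $\xi^j+\xi^{-j}=\pm2X(n)\in\cO$. Hence $\xi$ and $\xi^{-1}$ are integral over $\cO$, and the rational number $2X_1(n)=\xi+\xi^{-1}$ lies in $\cO$.

For (2), write $\eta^j=(X_j,Y_j)$ for $j\geq1$. Choose $M\geq1$ such that $MX_1$ and $MY_1$ take their values in $\cO$. Let $n\in\cP_0$ and put $\tau=2X_1(n)$. Define $u_j\in\cO$ by $u_0=0$, $u_1=1$ and $u_{j+1}=\tau u_j-u_{j-1}$. By induction on $j$,
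\begin{gather*}
X_j(n)=u_jX_1(n)-u_{j-1},\qquad Y_j(n)=u_jY_1(n),\\
\begin{pmatrix}\tau&-1\\1&0\end{pmatrix}^{j}=\begin{pmatrix}u_{j+1}&-u_j\\u_j&-u_{j-1}\end{pmatrix}.
\end{gather*}
Take for $j$ the order of the finite group $\mathrm{SL}_2(\cO/M\cO)$, which does not depend on $n$. Then $u_j\in M\cO$, so $X_j(n),Y_j(n)\in\cO$. Moreover $Y_j\neq0$, because $\eta$ has infinite order.

For (3), take $(X,Y)$ as in (2). By Theorem~\ref{th:SML}, $Y(n)\neq0$ for large $n$. If $w=\infty$, then $(X(n),Y(n))$ lies in $\cS(n)$ and grows at most exponentially. If $w=p$, write $(X(n),Y(n))=p^{-k}(x,y)$ with integers $x,y$ which are not both divisible by $p$. Then $x^2-D(n)y^2=p^{2k}$ with $k\geq1$, and $(x,y)\in\cS(n)$ as in the proof of Lemma~\ref{l:rho}. Finally $k\ll n$, since $|X(n)|_p$ and $|Y(n)|_p$ grow at most exponentially.
\end{proof}

\section{The approximation result and proof of the main theorems}\label{s:main}

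We keep the assumption \eqref{eq:normalized}. Both main theorems will follow from the next statement.

\begin{theorem}\label{th:general}
We have $\rho(n)/n\to\infty$ as $n\to\infty$ outside $\cP_0$.
\end{theorem}

\subsection{Approximable sequences}
Let $(\theta_n)$ be a sequence in $\Qbar_w$, defined for large $n$. We call it \emph{approximable} if for every $B>0$ there is a power sum $T$, with algebraic coefficients and roots in $\Gamma$, such that
\[|\theta_n-T(n)|_w\ll e^{-Bn}.\]

\begin{lemma}\label{l:sqrt}
There is an approximable sequence $(\theta_n)$ with $\theta_n^2=D(n)$.
\end{lemma}
\begin{proof}
Write $D(n)=a\beta^{2n}(1+E(n))$, where $E\in R$ and $|E(n)|_w\ll c^n$ for some $0<c<1$. Fix a square root of $a$. For large $n$, put
\[\theta_n=\sqrt a\,\beta^n\sum_{j\geq0}\binom{1/2}{j}E(n)^j.\]
The binomial coefficients have absolute value at most $1$ at $w$, since $w\neq2$. The sum over $j<J$ gives a power sum with roots in $\Gamma$, with an error $\ll(|\beta|_wc^J)^n$. It suffices to take $J$ large.
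\end{proof}

The following proposition is the main step. Its proof is deferred to Section~\ref{s:approx}.

\begin{proposition}\label{p:approx}
Let $(\theta_n)$ be approximable and let $C,\delta>0$. Let $\cN\subseteq\N$ be infinite. For $n\in\cN$, let $x_n,y_n$ be nonzero integers such that
\begin{equation}\label{eq:approx}
|x_n|,|y_n|\leq e^{Cn}\qquad\text{and}\qquad|x_ny_n|\cdot\Bigl|1-\theta_n\frac{y_n}{x_n}\Bigr|_w\leq e^{-\delta n}.
\end{equation}
Then there are nonzero $P,Q\in R$ such that $Q(n)x_n=P(n)y_n$ for infinitely many $n\in\cN$.
\end{proposition}

\subsection{Proof of the main theorems}

\begin{proof}[Proof of Theorem~\ref{th:general}]
Suppose that $\rho(n)\leq Cn$ for all $n$ in an infinite set $\cN$ of large integers which is disjoint from $\cP_0$. For $n\in\cN$, choose $(x,y)=(x_n,y_n)\in\cS(n)$ with $|x|,|y|\leq e^{Cn}$. Let $\theta_n$ be as in Lemma~\ref{l:sqrt}. After changing the sign of $y$, we may assume that $|x-\theta_ny|_w\leq|x+\theta_ny|_w$. We claim that
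\begin{equation}\label{eq:gain}
|xy|\cdot\Bigl|1-\theta_n\frac yx\Bigr|_w\leq|D(n)|^{-1/2}.
\end{equation}
If $w=\infty$, then $|x+\theta_ny|=|x|+|y|\sqrt{D(n)}$, and the left side equals
\[|y|\,|x-\theta_ny|=\frac{|y|}{|x|+|y|\sqrt{D(n)}}\leq D(n)^{-1/2}.\]
If $w=p$, write $x^2-D(n)y^2=p^k$. The numbers $x\pm\theta_ny$ are $p$-adic integers, and their sum $2x$ is a $p$-adic unit by Lemma~\ref{l:rho}. Hence $|x+\theta_ny|_p=1$ and $|x-\theta_ny|_p=p^{-k}$. The left side of \eqref{eq:gain} is then $|xy|p^{-k}$, and $p^k=x^2+|D(n)|y^2\geq2|xy|\sqrt{|D(n)|}$. This proves the claim.

By \eqref{eq:Dgrowth} and \eqref{eq:gain}, Proposition~\ref{p:approx} applies. After shrinking $\cN$ and using Theorem~\ref{th:SML}, we get nonzero $P,Q\in R$ with $Q(n)\neq0$ and $x_n/y_n=P(n)/Q(n)$ for all $n\in\cN$. Put $G=P^2-DQ^2$. For $n\in\cN$ we have $G(n)\neq0$, and
\[\frac{(P^2+DQ^2)(n)}{G(n)}=\frac{x_n^2+D(n)y_n^2}{x_n^2-D(n)y_n^2},\qquad
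\frac{2P(n)Q(n)}{G(n)}=\frac{2x_ny_n}{x_n^2-D(n)y_n^2}.\]
Both numbers lie in $\cO$, because the denominator on the right is a unit of $\cO$. By Theorem~\ref{th:quotient},
\[X=\frac{P^2+DQ^2}{G}\qquad\text{and}\qquad Y=\frac{2PQ}{G}\]
belong to $R$. They belong to $\cA$ by Lemma~\ref{l:integral}. They satisfy $X^2-DY^2=1$ and $Y\neq0$, and $X(n)\in\cO$ for $n\in\cN$. Proposition~\ref{p:progressions}(1) now gives $\cN\subseteq\cP_0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{th:real} and~\ref{th:imag}]
By Section~\ref{ss:admissible} we may assume \eqref{eq:normalized}. If $\cU=\{\pm1\}$, put $\cP=\emptyset$. Otherwise let $(X,Y)$ be as in Proposition~\ref{p:progressions}(2). The set $\cP_0$ is eventually periodic and $Y$ has finitely many zeros. Removing a finite set from $\cP_0$, we obtain a finite union $\cP$ of infinite arithmetic progressions on which $Y$ does not vanish. The restrictions of $X$ and $Y$ to these progressions are the required power sums.

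For large $n\in\cP$ we have $\rho(n)\asymp n$, by \eqref{eq:Dgrowth} and Proposition~\ref{p:progressions}(3). Outside $\cP$ we have $\rho(n)/n\to\infty$, by Theorem~\ref{th:general}. For $w=\infty$ this is Theorem~\ref{th:real}. For $w=p$ it gives Theorem~\ref{th:imag} by Lemma~\ref{l:rho}.
\end{proof}

\section{Bounding the product of the local contributions}\label{s:approx}

This section is devoted to the proof of Proposition~\ref{p:approx}. Throughout, $n$ is a large element of $\cN$, and the implied constants do not depend on $n$.

\subsection{Truncation at the places above $w$}
Since $x_n$ and $y_n$ are nonzero integers bounded by $e^{Cn}$, we have
\[|x_ny_n|\cdot|y_n/x_n|_w\leq e^{3Cn}.\]
Choose $T$ as in the definition of an approximable sequence, with $B=3C+\delta$. Put $\Delta_n=|x_n-T(n)y_n|_w$. Then \eqref{eq:approx} gives
\begin{equation}\label{eq:Delta}
|x_n|\,\frac{\Delta_n}{|x_n|_w}\ll\frac{e^{-\delta n}}{|y_n|}.
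\end{equation}

We need the same approximation at every place $v$ of $K$ above $w$. Choose $\sigma_v\in\Gal(\Qbar/\Q)$ such that $|z|_v=|\sigma_v(z)|_w$ for all $z\in\Qbar$, and put $T_v=\sigma_v^{-1}T$. The roots of $T_v$ lie in $\Gamma$, because $\Gamma$ is Galois stable. As $x_n$ and $y_n$ are rational,
\begin{equation}\label{eq:conjugate}
|x_n-T_v(n)y_n|_v=\Delta_n\qquad\text{for all }v\mid w.
\end{equation}
Let $\Sigma\subset\Gamma$ be a finite set containing $1$ and the roots of all the $T_v$. Write
\[T_v(n)=\sum_{\mu\in\Sigma}t_{v,\mu}\,\mu^n,\qquad t_{v,\mu}\in\Qbar.\]

\subsection{The linear forms}
Identify $\Gamma$ with $\Z^g$, and choose an integer $b$ with $\Sigma\subseteq[-b,b]^g$. Let $\Phi\subset\Gamma$ correspond to $\{1,\dots,L\}^g$, and let $\Psi=\{\gamma\mu:\gamma\in\Phi,\ \mu\in\Sigma\}$. Then $|\Phi|=L^g$ and $|\Psi|\leq(L+2b)^g$. We fix $L$ so large that
\begin{equation}\label{eq:box}
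0\leq|\Psi|-|\Phi|\leq\frac{\delta}{2C}\,|\Phi|.
\end{equation}

Let $S_0$ be a finite set of places of $\Q$ containing $\infty$ and $w$, and let $S$ be the set of places of $K$ above $S_0$. We take $S_0$ so large that $\Gamma$ consists of $S$-units. We work in dimension $N=|\Phi|+|\Psi|$, with coordinates $(U_\gamma)_{\gamma\in\Phi}$ and $(V_\gamma)_{\gamma\in\Psi}$. Consider the nonzero $S$-integral vectors
\[z_n=\bigl((\gamma^nx_n)_{\gamma\in\Phi},\ (\gamma^ny_n)_{\gamma\in\Psi}\bigr).\]
They satisfy $\log H(z_n)\ll n$. At a place $v\in S$ we take the forms $V_\gamma$ for $\gamma\in\Psi$, together with the forms
\[L_{v,\gamma}=\begin{cases}U_\gamma-\sum_{\mu\in\Sigma}t_{v,\mu}V_{\gamma\mu}&\text{if }v\mid w,\\ U_\gamma&\text{otherwise,}\end{cases}\qquad\gamma\in\Phi.\]
For each $v$ these $N$ forms are linearly independent, since their matrix is unipotent. If $v\mid w$, then
\[L_{v,\gamma}(z_n)=\gamma^n\bigl(x_n-T_v(n)y_n\bigr).\]

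\subsection{The estimate}
We use three facts. First, $\prod_{v\in S}|\gamma|_v^{d_v}=1$ for $\gamma\in\Gamma$. Second, $\sum_{v\mid u}d_v=1$ for $u\in S_0$. Third, $\prod_{u\in S_0}|m|_u\leq|m|$ for every integer $m$. For $\gamma\in\Psi$ they give
\[\prod_{v\in S}|V_\gamma(z_n)|_v^{d_v}=\prod_{u\in S_0}|y_n|_u\leq|y_n|.\]
For $\gamma\in\Phi$, combining them with \eqref{eq:conjugate} and \eqref{eq:Delta}, we get
\[\prod_{v\in S}|L_{v,\gamma}(z_n)|_v^{d_v}=\frac{\Delta_n}{|x_n|_w}\prod_{u\in S_0}|x_n|_u\ll\frac{e^{-\delta n}}{|y_n|}.\]
We multiply these bounds. By \eqref{eq:box} and $|y_n|\leq e^{Cn}$,
\[\Pi(z_n)\ll e^{-\delta|\Phi|n}\,|y_n|^{|\Psi|-|\Phi|}\leq e^{-\delta|\Phi|n/2}.\]

Thus \eqref{eq:use} holds. Hence there is a nonzero linear form
\[\sum_{\gamma\in\Phi}c_\gamma U_\gamma-\sum_{\gamma\in\Psi}c'_\gamma V_\gamma\]
with coefficients in $K$ which vanishes at $z_n$ for infinitely many $n\in\cN$. Put $Q(n)=\sum c_\gamma\gamma^n$ and $P(n)=\sum c'_\gamma\gamma^n$. These elements of $R$ are not both zero, and $Q(n)x_n=P(n)y_n$ for those $n$. If one of them were zero, the other would have infinitely many zeros, since $x_ny_n\neq0$. This is excluded by Theorem~\ref{th:SML}, and Proposition~\ref{p:approx} is proved.\qed

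\section{Applications}\label{s:appl}

We now prove Theorem~\ref{th:criteria} and Corollary~\ref{c:examples}.

\subsection{Initial forms}
Let $\lambda:\Gamma\to\R$ be a homomorphism and let $F\in R$ be nonzero. We denote by $\init_\lambda(F)$ the sum of the terms of $F$ whose roots maximize $\lambda$. Since $R$ is a domain, $\init_\lambda$ is multiplicative.

\begin{lemma}\label{l:initial}
Let $D,X,Y\in R$ satisfy $X^2-DY^2=1$. If $\lambda(\gamma)>0$ for some root $\gamma$ of $X$, then $\init_\lambda(D)$ is a square in $R$.
\end{lemma}
\begin{proof}
We have $\init_\lambda(X)^2=\init_\lambda(X^2-1)=\init_\lambda(D)\init_\lambda(Y)^2$, and $R$ is factorial.
\end{proof}

An element of $R$ with exactly two roots is never a square. Indeed, up to a unit it equals $1+cZ^k$, where $c\in K^\times$, $k\geq1$ and $Z$ is part of a basis of $\Gamma$. This polynomial is squarefree and is not a unit.

\subsection{Power sums without exceptional progressions}

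\begin{proof}[Proof of Theorem~\ref{th:criteria}]
Let $\nu$, $\Gamma$ and $D_r$ be as in \eqref{eq:Dr}, and put $\gamma_i=\alpha_i^{2\nu}$. It suffices to show that the group $\cU$ attached to each $D_r$ is $\{\pm1\}$. Suppose that it contains $(X,Y)$ with $Y\neq0$. By Proposition~\ref{p:cyclic}, $X$ has a root $\gamma$ with
\[|\gamma|_w>1,\qquad|\gamma|_v\leq1\ \text{ for all }v\nmid w.\]

In case (1), apply Lemma~\ref{l:initial} with $\lambda=\log|\cdot|_w$. It shows that the unit $m\mapsto a_1\alpha_1^r\gamma_1^m$ is a square in $R$. Then $a_1\alpha_1^r$ is a square in $K$, contrary to the assumption.

In case (2), the $\gamma_i$ are affinely independent in $\Gamma\otimes\R$. So their values under a homomorphism $\Gamma\to\R$ can be prescribed arbitrarily up to a common additive constant. In particular, a sum of at least two of the terms of $D_r$ has an initial form with exactly two terms, and is therefore not a square.

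For $1\leq i\leq s$, choose $\lambda_i$ which is constant on the $\gamma_j$ with $j\neq i$ and is smaller by $1$ on $\gamma_i$. Let $\lambda=\log|\cdot|_w$ and $c_i=\lambda(\gamma_1)-\lambda(\gamma_i)\geq0$. Then
\[\lambda_0=\lambda-\sum_{i=1}^sc_i\lambda_i\]
is constant on all the $\gamma_j$. Since $\lambda(\gamma)>0$, we have $\lambda_i(\gamma)>0$ for some $0\leq i\leq s$. But $\init_{\lambda_i}(D_r)$ has at least $s-1\geq2$ terms, which contradicts Lemma~\ref{l:initial}.

In case (3), we have $\gamma_1\neq\gamma_2$ by dominance. Let $\lambda$ be any homomorphism with $\lambda(\gamma_1)=\lambda(\gamma_2)$. Then $\init_{\pm\lambda}(D_r)=D_r$ is not a square, so $\lambda(\gamma)=0$ by Lemma~\ref{l:initial}. It follows that $\gamma^j=(\gamma_1/\gamma_2)^k$ for some integers $j>0$ and $k$. We have $k\neq0$, because $|\gamma|_w>1$. So one of $\alpha_1/\alpha_2$ and $\alpha_2/\alpha_1$ has absolute value at most $1$ at every place not above $w$, contrary to the assumption.
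\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:examples}]
For $2^{2n+1}+1$ we have $K=\Q$, $a_1=2$ and $\alpha_1=4$, so case (1) applies. For $F_n$ we have $K=\Q(\sqrt5)$, $a_1=1/\sqrt5$ and $\alpha_1=(1+\sqrt5)/2$. Both $a_1$ and $a_1\alpha_1$ have odd valuation at the prime $(\sqrt5)$, so case (1) applies again. The sequence $3^n+2^n+1$ falls under case (2). The sequence $3^n+2^n$ falls under case (3), since $|3/2|_2>1$ and $|2/3|_3>1$. In all four cases $\log D(n)\asymp n$, and the first assertion follows from Theorem~\ref{th:real}.

Finally, $1-6^n$ has the dominant root $1$ at $3$, and it is congruent to $1$ modulo $3$ for $n\geq1$. Since $|6|_\infty>1$ and $|1/6|_2>1$, case (3) applies with $w=3$. The second assertion follows from Theorem~\ref{th:imag}.
\end{proof}

\end{document}
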